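# An Alexandrov theorem for higher order mean curvatures in warped products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alías, Impera and Rigoli proved rigidity theorems for hypersurfaces with constant $k$-th mean curvature in warped products, assuming that the angle function does not change sign. We remove this assumption for embedded hypersurfaces, closed or complete in a slab, when the radial curvature of the ambient space is nonincreasing. We show that this monotonicity condition cannot be dropped. When the angle function does not change sign, we weaken their curvature hypothesis on the fibre and remove their volume growth hypothesis.

## 1. Introduction

Let $P^n$, $n\ge2$, be a connected Riemannian manifold. Let $M=I\times_\rho P$ carry the metric $dt^2+\rho(t)^2g_P$, and put
$$\mathcal H=\rho'/\rho,\qquad Q=\rho'^2-\rho\rho''=-\rho^2\mathcal H'.$$
Since $Q'=-\rho^2(\rho''/\rho)'$, the condition $Q'\le0$ says that the radial sectional curvature $-\rho''/\rho$ is nonincreasing.

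Hypersurfaces are smooth and connected. For a hypersurface $\Sigma$ with unit normal $\nu$, we write $A=\bar\nabla\nu$ for the shape operator, $H_k$ for the normalized $k$-th mean curvature, and $\Theta=\langle\nu,\partial_t\rangle$ for the angle function. The height function is $h=t|_\Sigma$, and $\pi$ is the projection to $P$.

### Known results

Montiel [Mo] treated closed hypersurfaces with constant $H_1$ on which $\Theta$ does not change sign (*star-shaped* hypersurfaces), assuming $\mathrm{Ric}_P\ge(n-1)\sup Q$. For $k\ge2$, Alías, Impera and Rigoli [AIR] proved the following about star-shaped hypersurfaces with constant $H_k$.

* A closed one is totally umbilical if $\rho'\neq0$ and $\sec_P\ge\sup Q$ (Theorem 7.1).
* Consider a complete one in a slab, with bounded $H_1$, and with $H_2>0$ (if $k=2$) or an elliptic point. It is a slice if $\mathcal H'>0$ almost everywhere and $\sec_P$ is bounded below (Corollaries 5.4 and 6.3). It is also a slice if $P$ has constant curvature greater than $\sup Q$, $\rho'(h)$ does not change sign, and $\Sigma$ satisfies a volume growth condition (Theorem 7.9).

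For $k=1$, Brendle [B] replaced star-shapedness by embeddedness in a class of warped products with compact fibre satisfying $\mathrm{Ric}_P\ge(n-1)K$ and $Q'\le(n-1)\mathcal H(K-Q)$.

For $k\ge2$, embeddedness suffices in Euclidean space, hyperbolic space and the hemisphere [R, K, MR]. In general warped products, the later theorems on constant $H_k$ by Brendle–Eichmair [BE], Wu–Xia [WX], Kwong–Lee–Pyo [KLP], Gao–Ma [GM] and Sheng–Wang–Wu [SWW] all retain star-shapedness. The reason is that the Minkowski formula for $H_k$ contains a curvature term with the sign of $\Theta$. For $k\ge3$ these papers also take the fibre to have constant curvature. For $k=2$, a Ricci bound on the fibre is allowed in [SWW].

### New results

Fix $0\le l<k\le n$. Let $\Gamma_k=\{H_1>0,\dots,H_k>0\}$ be the Gårding cone of symmetric endomorphisms, and put
$$F=(H_k/H_l)^{1/(k-l)}.$$
A *$c$-hypersurface* is a two-sided immersed hypersurface with $A\in\Gamma_k$ and $F(A)\equiv c>0$. A hypersurface with constant $H_k$ and an elliptic point is a $c$-hypersurface with $l=0$. So is one with constant $H_2>0$, for $k=2$. See [AIR, §2].

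For a unit vector $\xi\in T_xP$ and $K\in\mathbb R$, define a symmetric endomorphism of $T_xP$ by
$$J^K_\xi Y=R^P(Y,\xi)\xi-K\big(Y-g_P(Y,\xi)\xi\big).$$
We say that $P$ satisfies $(C_{k,K})$ if $J^K_\xi\in\overline\Gamma_k$ for every $\xi$. This follows from $\sec_P\ge K$. It implies $\mathrm{Ric}_P\ge(n-1)K$, and is equivalent to that bound when $k=1$.

In Theorems A and C, the hypotheses on $\rho$ are needed only on the closure of $h(\Sigma)$. Decreasing $\rho$ is handled by reversing $t$.

**Theorem A.** *Suppose that $\rho'>0$, $Q\le K$, and $P$ satisfies $(C_{k,K})$. Let $\Sigma$ be a closed hypersurface with constant $H_k$, or more generally a closed $c$-hypersurface. Assume either*

*(a) $\Theta$ does not change sign, or*

*(b) $\Sigma$ is embedded and $Q'\le0$.*

*Then $\Sigma$ is totally umbilical. If its image is not a slice, then $\Sigma$ is isometric to a round sphere, $Q\equiv K$ on $h(\Sigma)$, and $M$ has constant sectional curvature on $h(\Sigma)\times\pi(\Sigma)$.*

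Part (b), for $k\ge2$, is the main result. It assumes nothing about the angle function, the convexity or the homology class of $\Sigma$. It applies, for example, to every cone $dt^2+t^2g_P$ with $\sec_P\ge1$.

Part (a) weakens the curvature hypothesis of [AIR, Theorem 7.1]. For instance, $S^m(r)\times S^m(r)$ has flat planes but satisfies $(C_{k,1})$ when $k<m$ and $r$ is small. Indeed, $r^2J^0_\xi\ge0$ has at least $m-1$ eigenvalues $\ge1/2$, so it ranges over a compact subset of $\Gamma_k$.

**Corollary B.** *Let $dt^2+\rho(t)^2g_{S^n}$, $0\le t<R$, be a smooth rotationally symmetric metric with a pole, with $\rho'>0$ and nonincreasing radial curvature. Every closed embedded hypersurface with constant $H_k$ is a geodesic sphere. It is centred at the pole unless it lies in a closed ball of constant curvature centred at the pole.*

The paraboloid of revolution is one such space.

A manifold has *bounded geometry* if its injectivity radius is positive and its curvature tensor and each of its covariant derivatives are bounded.

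**Theorem C.** *Let $P$ be complete, satisfy $(C_{k,K})$, and have a universal cover of bounded geometry. Suppose $Q<K$. Let $\Sigma$ be a complete $c$-hypersurface in a slab $[t_1,t_2]\times P$, with $\sup|A|<\infty$. Assume either*

*(a) $\rho'\ge0$ and $\Theta$ does not change sign, or*

*(b) $\rho'>0$, $Q'\le0$, and $\Sigma$ is properly embedded.*

*Then the image of $\Sigma$ is a slice.*

For $k\ge2$ we have $|A|\le nH_1$. So (a) contains [AIR, Theorem 7.9], without the volume growth condition and without constant curvature of the fibre. Part (b) removes the angle hypothesis as well.

Section 6 shows that Theorem A(b) fails without $Q'\le0$. More precisely, whenever $Q'>0$ somewhere, there is a counterexample over some subinterval and fibre, except possibly for warping functions of Schwarzschild type. The Schwarzschild metrics have $Q'>0$, and the embedded problem there for $k\ge2$ is not settled by this paper.

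**Method.** We apply Alexandrov's reflection method to the conformal reflections in the slices. For constant mean curvature in Euclidean space, reflection in spheres is due to McCuan [Mc]. These maps do not preserve the equation. We control the error by a height estimate obtained from the auxiliary function used in [AD, AIR, GIR]. The new point is that, when $Q'\le0$, a Wronskian inequality turns this height estimate into exactly the curvature inequality needed for the reflected cap (Lemma 3).

## 2. A subsolution

We use the following standard facts (see [S]). The cone $\Gamma_k$ is convex and contains the positive definite endomorphisms. On it, $F$ is concave and homogeneous of degree one, $F(\mathrm{Id})=1$, and the derivative $\dot F$ is positive definite.

Consequently $F(A+B)\ge F(A)+F(B)$ and $\operatorname{tr}(\dot F(A)B)\ge F(B)$ for $A,B\in\Gamma_k$. In particular,
$$\operatorname{tr}\dot F\ge1,\qquad \operatorname{tr}(\dot FB)\ge0\quad\text{for }B\in\overline\Gamma_k. \tag{1}$$

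By Newton's inequalities, $r_j=H_{j+1}/H_j$ is nonincreasing for $0\le j\le k$, where $H_{n+1}=0$. Since $F$ is the geometric mean of $r_l,\dots,r_{k-1}$, we get $H_j^{1/j}\ge F$ for $1\le j\le k$, and
$$\operatorname{tr}(\dot FA^2)=\frac{F}{k-l}\big((n-l)r_l-(n-k)r_k\big)\ge F^2. \tag{2}$$

Let $\Phi(t)$ be a primitive of $\rho$, and let $X=\bar\nabla\Phi=\rho\partial_t$. Then $\bar\nabla X=\rho'\,\mathrm{Id}$. On a $c$-hypersurface put
$$u=\langle X,\nu\rangle=\rho\Theta,\qquad \phi=c\Phi-u,\qquad L=\operatorname{tr}(\dot F\,\nabla^2).$$
Writing scalars for multiples of the identity, we have
$$\nabla\Phi=X^\top,\qquad \nabla^2\Phi=\rho'-uA,\qquad \nabla u=AX^\top. \tag{3}$$

With $Y^*=d\pi(Y)$, the ambient curvature tensor is
$$\begin{aligned}\bar R(Y,Z)W={}&-\tfrac{\rho''}{\rho}\big(\langle Z,W\rangle Y-\langle Y,W\rangle Z\big)+R^P(Y^*,Z^*)W^*\\&-Q\big(g_P(Z^*,W^*)Y^*-g_P(Y^*,W^*)Z^*\big).\end{aligned} \tag{4}$$
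Since $(X^\top)^*=-u\nu^*$, it follows that $\bar R(Y,X^\top)\nu=-u\mathcal RY$ for $Y\in T\Sigma$, where
$$\mathcal RY=\rho^{-2}|\nabla h|^2J^{Q(h)}_\xi Y^*,\qquad \xi=\nu^*/|\nu^*|_P.$$
We set $\mathcal R=0$ where $\nabla h=0$.

Elsewhere, $\mathcal R$ annihilates $\nabla h$, and the orthogonal complement of $\nabla h$ in $T\Sigma$ is $\xi^\perp\subset TP$. So $\mathcal R$ is symmetric and has the same eigenvalues as $\rho^{-2}|\nabla h|^2J_\xi^{Q(h)}$.

The Codazzi equation $(\nabla_YA)Z-(\nabla_ZA)Y=\bar R(Y,Z)\nu$ and (3) give
$$\nabla^2\phi=(c-A)(\rho'-uA)-\nabla_{X^\top}A+u\mathcal R. \tag{5}$$
Since $\operatorname{tr}(\dot FA)=c$ and $\operatorname{tr}(\dot F\,\nabla_{X^\top}A)=0$, we obtain
$$L\phi=c\rho'(\operatorname{tr}\dot F-1)+u\big(\operatorname{tr}(\dot FA^2)-c^2\big)+u\operatorname{tr}(\dot F\mathcal R). \tag{6}$$

From now until the end of Section 5 we assume $(C_{k,K})$, $Q\le K$ and $\rho'\ge0$.

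**Lemma 1.** *Let $U$ be a connected open subset of a $c$-hypersurface, with $u\ge0$ on $U$. Then $L\phi\ge0$ on $U$. If $\phi|_U$ attains its maximum, then $\phi$ is constant on $U$, and:*

*(i) if $\rho'>0$, then $A=c$ on $U$;*

*(ii) if $Q<K$, then $h$ is constant on $U$, $\Theta=1$ and $\mathcal H(h)=c$.*

*Proof.* The difference $J_\xi^{Q}-J^K_\xi$ is $K-Q$ times the projection onto $\xi^\perp$. By (1), $\operatorname{tr}(\dot F\mathcal R)\ge0$, with strict inequality where $Q<K$ and $\nabla h\neq0$. Thus all three terms in (6) are nonnegative.

If $\phi$ attains its maximum, it is constant by the strong maximum principle, and the three terms vanish. The function $u$ cannot vanish on an open set, since there $|\nabla\phi|=c\rho$. So $\{u>0\}$ is dense in $U$.

In case (i) we get $\operatorname{tr}\dot F=1$ and $\operatorname{tr}(\dot FA^2)=c^2$. Hence $\operatorname{tr}(\dot F(A-c)^2)=0$ and $A=c$. In case (ii) we get $\nabla h=0$, so $\nu=\partial_t$ and $A=\mathcal H(h)$. ∎

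**Lemma 2.** *A closed hypersurface with $A=c>0$ satisfies the conclusion of Theorem A.*

*Proof.* If $h$ is constant, the image is a slice. Suppose it is not. By (3), $\phi$ is constant, so $\{u\ne0\}$ is dense as above. Then (5) gives $\mathcal R=0$. Taking the trace yields $(K-Q(h))|\nabla h|^2=0$. By Sard's theorem, $Q\equiv K$ on $h(\Sigma)$. Hence $-\rho''/\rho$ equals a constant $\bar K$ there.

Put $\psi=\rho'-cu$ and $\mu=\bar K+c^2$. By (3),
$$\nabla^2\Phi=\psi,\qquad \nabla\psi=-\mu\nabla\Phi.$$
Here $\psi\not\equiv0$ because $\Phi$ is not constant. Since $n\int\psi^2=\int\psi\Delta\Phi=\mu\int|\nabla\Phi|^2$, we have $\mu>0$. As $\nabla^2\psi=-\mu\psi$, Obata's theorem [O] shows that $\Sigma$ is a round sphere of curvature $\mu$.

By the Gauss equation, planes tangent to $\Sigma$ have ambient curvature $\bar K$. Where $u\ne0$, the map $d\pi:T\Sigma\to TP$ is an isomorphism. So (4) and density show that $P$ has constant curvature $K$ on $\pi(\Sigma)$. By (4) again, $M$ has constant curvature $\bar K$ on $h(\Sigma)\times\pi(\Sigma)$. ∎

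## 3. Reflection in a slice

In this section assume $\rho'>0$ and $Q'\le0$. With $\tau=\int dt/\rho$, the metric of $M$ is $\rho^2(d\tau^2+g_P)$. We use $\tau$ to regard $M$ as a subset of $\mathbb R\times P$. Primes on $\rho$ still denote $t$-derivatives.

If $\tilde A$ is the shape operator of a hypersurface in the product metric, then
$$\rho A=\tilde A+\rho'\Theta. \tag{7}$$

Fix a level $\lambda$ and let $\iota(\tau,x)=(2\lambda-\tau,x)$. Subscripts $+$, $0$, $-$ denote values at $\tau=\lambda+s$, $\lambda$, $\lambda-s$, where $s>0$. Put
$$\phi_\lambda=c(\Phi-\Phi_0)-u,\qquad S^+=S\cap\{\tau>\lambda\}.$$

**Lemma 3.** *Let $S$ be a $c$-hypersurface. Let $p\in S$ satisfy $\tau(p)=\lambda+s$, $\iota(p)\in M$ and $\phi_\lambda(p)\le0$. Let $A^\iota$ be the shape operator of $\iota(S)$ in $M$ at $\iota(p)$, for the reflected orientation. If $A^\iota\in\Gamma_k$, then*
$$F(A^\iota)\le c+\frac{\rho'_++\rho'_-}{\rho_+\rho_-}\,\phi_\lambda(p)\le c. \tag{8}$$

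*Proof.* The function $v=1/\rho$ satisfies $v_\tau=-\rho'v$ and $v_{\tau\tau}=Qv$. Put $a(s)=v(\lambda+s)$, $b(s)=v(\lambda-s)$ and
$$W=ab_s-a_sb=\frac{\rho'_++\rho'_-}{\rho_+\rho_-}.$$
Then $W_s=(Q_--Q_+)ab\ge0$. Also $(b/a)_s=W/a^2$ and $\Phi_+-\Phi_0=\int_0^sa^{-2}$. Therefore
$$\frac{\rho_+}{\rho_-}-1=\int_0^s\frac{W}{a^2}\le W(s)\,(\Phi_+-\Phi_0). \tag{9}$$

The map $\iota$ is an isometry of the product metric and reverses the sign of $\Theta$. Identifying tangent spaces by $d\iota$, we get from (7)
$$\rho_+A=\rho_-A^\iota+(\rho'_++\rho'_-)\Theta(p),$$
that is, $(\rho_+/\rho_-)A=A^\iota+W(s)u(p)$. Since $\phi_\lambda(p)\le0$, we have $u(p)>0$. Superadditivity of $F$ and (9) now give
$$F(A^\iota)\le c\,\frac{\rho_+}{\rho_-}-W(s)u(p)\le c+W(s)\phi_\lambda(p).\qquad∎$$

Let $S$ and $S'$ be embedded pieces of $c$-hypersurfaces. We consider two kinds of contact at a point $p\in S$.

* **Interior contact.** Over a neighbourhood of $x_0=\pi(p)$, the pieces $S$ and $S'$ are graphs $\tau=\lambda+\alpha(x)$ and $\tau=\lambda-\beta(x)$. Their normals point up and down respectively. Moreover $0<\alpha\le\beta$ and $\alpha(x_0)=\beta(x_0)$.

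* **Boundary contact.** In coordinates $(y',y_n)$ on $P$, the piece $S=S'$ is a graph $y_n=w(\tau,y')$, with normal pointing towards increasing $y_n$. The point $p$ corresponds to $(\lambda,0)$. Moreover $w_\tau(\lambda,0)=0$ and
$$w(\lambda+s,y')\le w(\lambda-s,y')\quad\text{for small }s\ge0\text{ and }|y'|. \tag{10}$$

**Lemma 4.** *Suppose there is a contact of either kind at $p$, and $\phi_\lambda\le0$ on $S^+$. After shrinking $S$ about $p$, we have $\iota(S^+)\subset S'$ and $\phi_\lambda=0$ on $S^+$.*

*Proof.* In both cases $\iota(S^+)$ and the corresponding part of $S'$ are graphs of functions $w_1\le w_2$, in a coordinate that increases in the direction of their normals. For interior contact, take $w_1=\alpha$ and $w_2=\beta$. For boundary contact, take $w_1(\tau,y')=w(2\lambda-\tau,y')$ and $w_2=w$ on $\{\tau\le\lambda\}$.

We claim that $w_1$ and $w_2$ have the same 2-jet at the contact point. For interior contact, $A^\iota\ge A_{S'}$ there, so $A^\iota\in\Gamma_k$. Then (8) and $\dot F>0$ force $A^\iota=A_{S'}$. For boundary contact, (10) gives $w_\tau(\lambda,y')\le0$, with equality at $y'=0$. Hence $w_{\tau y'}(\lambda,0)=0$, which proves the claim.

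It follows that, near the contact point, the graphs of all convex combinations of $w_1$ and $w_2$ have shape operator in $\Gamma_k$. By (8), $F\le c$ on the graph of $w_1$, while $F=c$ on the graph of $w_2$. Subtracting, we find that $z=w_2-w_1\ge0$ satisfies a uniformly elliptic inequality
$$a^{ij}z_{ij}+b^iz_i+ez\le0$$
with bounded coefficients.

Both $z$ and $Dz$ vanish at the contact point. The strong maximum principle, or Hopf's boundary lemma, gives $z\equiv0$ nearby. Thus $F(A^\iota)=c$, and (8) gives $\phi_\lambda=0$. ∎

### The critical level

Let $\Sigma$ be properly embedded in $\mathbb R\times P$. Suppose it bounds an open set $\Omega$ on which $\tau$ is bounded above, and that $\nu$ is the outward normal.

A *chord* is a pair $(p,q)$ of points of $\Sigma$ on the same vertical line $\mathbb R\times\{x\}$, such that either $p\ne q$, or $p=q$ and $\Theta(p)=0$. Its *level* is $(\tau(p)+\tau(q))/2$. Chords form a closed subset of $\Sigma\times\Sigma$, because $\pi|_\Sigma$ is locally injective where $\Theta\neq0$.

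The highest point of $\Sigma$ on a vertical line has $\Theta\ge0$. So if there are no chords, then $\Theta>0$ everywhere. Otherwise, let $\lambda$ be the supremum of the levels of chords. It has three properties.

**(S1)** *If $p\in\Sigma^+$, then $\Theta(p)>0$, and the open vertical segment from $p$ to $\iota(p)$ lies in $\Omega$.*

Indeed, any other point of $\Sigma$ on this line has $\tau\le2\lambda-\tau(p)$, and $(p,p)$ is not a chord.

**(S2)** *If $p\in\Sigma^+$ and $\iota(p)\in\Sigma$, there is an interior contact at $p$.*

Near $p$, write $\Sigma$ as $\tau=\lambda+\alpha(x)$. By (S1), the region $\{|\tau-\lambda|<\alpha\}$ lies in $\Omega$. So at $\iota(p)$, the hypersurface $\Sigma$ touches the lower boundary of this region from outside, with the same outward normal.

**(S3)** *Suppose a piece of $\Sigma$ is a graph $y_n=w(\tau,y')$ over $\{|\tau-\lambda|<\delta,\ |y'|<\delta\}$, with $\nu$ pointing towards increasing $y_n$. Then (10) holds on this domain. In particular, there is a boundary contact at every point with $\tau=\lambda$ and $\Theta=0$.*

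The function $\Theta$ has the sign of $-w_\tau$. So $w(\lambda,y')>w(\lambda+s,y')$ for $s>0$, by (S1). If (10) failed, there would be $s'\in(0,s)$ with $w(\lambda-s',y')=w(\lambda+s,y')$. This would give a chord of level greater than $\lambda$.

## 4. Closed hypersurfaces

**Proof of Theorem A.** At a highest point of $\Sigma$, (3) gives $A\ge\mathcal H>0$ for the normal $\partial_t$. So a closed hypersurface with constant $H_k$ has an elliptic point and is a $c$-hypersurface. On any closed $c$-hypersurface we have $\nu=\partial_t$ at a highest point, because $H_1>0$.

In case (a) it follows that $u\ge0$. Lemmas 1 and 2 finish the proof.

Consider case (b). Every loop in $\mathbb R\times P$ is homotopic to a loop above $\Sigma$, so its intersection number with $\Sigma$ vanishes mod 2. Hence $\Sigma$ separates $\mathbb R\times P$ into two components. Let $\Omega$ be the component not containing the region above $\Sigma$. Its outward normal is $\nu$.

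If there are no chords, case (a) applies. Otherwise let $\lambda$ be the critical level. By compactness, some chord has level $\lambda$.

By (S1), $u>0$ on $\Sigma^+$. Since $\Sigma^+\ne\Sigma$, each component of $\Sigma^+$ has nonempty boundary, and there $\phi_\lambda=-u\le0$. Lemma 1 excludes a positive maximum. Thus
$$\phi_\lambda\le0\quad\text{on }\Sigma^+.$$

By (S2) or (S3), a chord of level $\lambda$ gives a contact. By Lemma 4, some component $U$ of $\Sigma^+$ contains a point $p$ with $\phi_\lambda(p)=0$ and $\iota(p)\in\Sigma$. Lemma 1 then gives $\phi_\lambda\equiv0$ and $A=c$ on $U$.

The set $\{p\in U:\iota(p)\in\Sigma\}$ is nonempty and closed in $U$. It is open by (S2) and Lemma 4. Hence $\iota(U)\subset\Sigma$.

At each $p\in\partial U$ we have $\tau=\lambda$ and $u=-\phi_\lambda=0$. By (S3) and Lemma 4, a neighbourhood of $p$ in $\Sigma$ is invariant under $\iota$. We may choose it so that its part above level $\lambda$ is connected, and therefore lies in $U$.

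Thus $\overline U\cup\iota(U)$ is open and closed in $\Sigma$, so it equals $\Sigma$. Umbilicity is conformally invariant, so $\Sigma$ is totally umbilical. Since $F(A)=c$, we have $A=c$, and Lemma 2 applies. ∎

**Proof of Corollary B.** Here $Q(0)=1$ and $Q'\le0$, so we take $K=1$. If $\Sigma$ avoids the pole $o$, Theorem A gives $A=c$.

Suppose $o\in\Sigma$. As before, $\Sigma$ is a $c$-hypersurface, and it bounds a domain with outward normal $\nu$. The set $\Sigma\setminus\{o\}$ is connected and properly embedded in $\mathbb R\times S^n$, with $\tau\to-\infty$ at $o$. For each $\ell$, the set $\Sigma\cap\{\tau\ge\ell\}$ and the set of chords of level at least $\ell$ are compact.

If a chord existed, the preceding proof would show that $\Sigma\setminus\{o\}=\overline U\cup\iota(U)$ is compact, which is false. So $u\ge0$. The function $\phi$ is smooth across $o$, and $L\phi\ge0$ on all of $\Sigma$ by continuity. Hence $\phi$ is constant, and Lemma 1 gives $A=c$.

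In either case, if $h$ is not constant, the first paragraph of the proof of Lemma 2 gives $Q(\max h)=1$. By monotonicity, $Q\equiv1$ on $[0,\max h]$. The closed ball of radius $\max h$ about $o$ therefore has constant curvature, and a closed umbilical hypersurface in it is a geodesic sphere. ∎

## 5. Complete hypersurfaces: proof of Theorem C

Replace $P$ by its universal cover and $\Sigma$ by a component of its lift. Take $t_1=\inf h$ and $t_2=\sup h$. Suppose, for a contradiction, that $t_1<t_2$.

### Limit sheets

Since $|A|$ is bounded, each point of $\Sigma$ lies at the centre of a graph over a disc of fixed radius, with uniform $C^2$ bounds. Since $H_j\ge c^j$ for $j\le k$, the operator $A$ stays in a compact subset of $\Gamma_k$. The Evans–Krylov and Schauder estimates [GT, Chapters 6 and 17] then bound all derivatives of these graphs on smaller discs.

Given points $p_j\in\Sigma$, use normal coordinates on $P$ centred at $\pi(p_j)$. Along a subsequence, the fibre metrics and the graphs through $p_j$ converge smoothly. We call the limit a *limit sheet*. It is a $c$-hypersurface in a warped product whose fibre satisfies $(C_{k,K})$, so Lemmas 1, 3 and 4 apply to it.

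We will use the following propagation remark for $\psi=\phi$ and $\psi=h$. Suppose $\psi$ is constant on every limit sheet of every sequence maximizing $\psi$. Then for such a sequence $p_j$, we have $\psi\to\sup\psi$ uniformly on intrinsic balls about $p_j$ of a fixed radius $r_0$, independent of the sequence. Any sequence chosen in these balls is again maximizing. By iteration, the convergence holds on balls of every fixed radius.

If $h(p_j)\to t_2$, then $h$ has a maximum at the base point of any limit sheet. There $|\Theta|=1$ and $\rho'-uA\le0$. Since $\rho'\ge0$ and $H_1>0$, it follows that
$$\Theta(p_j)\to1\ \text{ whenever }h(p_j)\to t_2,\qquad\text{and}\qquad c\ge\mathcal H(t_2). \tag{11}$$
The same argument at a minimum, with $c\le H_1$, gives
$$c\le\mathcal H(t_1)\quad\text{if there are }q_j\text{ with }h(q_j)\to t_1\text{ and }\Theta(q_j)\ge0. \tag{12}$$

### Case (a)

By (11), $\Theta\ge0$. If $K\le0$, then $\mathcal H'>0$, and (11) and (12) are incompatible.

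Let $K>0$, and choose $p_j$ with $\phi(p_j)\to\sup\phi$. By Lemma 1, $\phi$ is constant and $\Theta=1$ on the limit sheets of any such sequence. By the propagation remark, $\Theta\to1$ uniformly on the intrinsic balls $B_R(p_j)$, for every fixed $R$.

For large $j$, the tensor $\pi^*g_P$ is therefore a metric on $B_R(p_j)$ with $\mathrm{Ric}\ge(n-1)K$. It is comparable to the induced metric, with constants independent of $R$. If $\Sigma$ were noncompact, a shortest $\pi^*g_P$-geodesic from $p_j$ to $\partial B_R(p_j)$ would violate Myers' length bound for large $R$. So $\Sigma$ is compact, and Lemma 1(ii) shows that $h$ is constant, a contradiction.

### Case (b)

If $K>0$, then $P$ and $\Sigma$ are compact, and Theorem A(b) gives a contradiction. So assume $K\le0$, which gives $\mathcal H'>0$.

Since $\mathbb R\times P$ is simply connected, $\Sigma$ separates it. Let $\Omega$ be the component not containing the region above the slab. Applying (11) to highest points on vertical lines shows that $\nu$ is the outward normal.

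If $\Omega$ contained the region below the slab, the lowest point of $\Sigma$ on each vertical line would have $\Theta\ge0$. Then (11) and (12) would again be incompatible. So $\Omega$ lies in the slab.

**Step 1: $c>\mathcal H(t_2)$.** Suppose instead that $c=\mathcal H(t_2)$. By (1) and (3),
$$L\Phi=\rho'\operatorname{tr}\dot F-cu\ge\rho\big(\mathcal H(h)-\mathcal H(t_2)\big)\ge-C\big(\Phi(t_2)-\Phi\big).$$
Let $h(p_j)\to t_2$. By the strong maximum principle, $h\equiv t_2$ on the limit sheets of any such sequence. By the propagation remark and (11), $h\to t_2$ and $\Theta\to1$ uniformly on intrinsic balls of every fixed radius about $p_j$.

By (11), choose $\eta>0$ such that $\Theta>0$ on $\{h\ge t_2-\eta\}$. A vertical line meets this part of $\Sigma$ at most once, since at each such point it leaves $\Omega$ in the upward direction.

Fix $R$, and lift to $\Sigma$ the radial geodesics from $x_j=\pi(p_j)$. For large $j$, this shows that every vertical line over $B=\overline{B_R(x_j)}$ meets $\Sigma$ in $\{h>t_2-\eta\}$. Consequently $h<t_2-\eta$ on the compact set
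$$E=\Sigma\cap\pi^{-1}(B)\cap\{h\le t_2-\eta\}.$$
The set $E$ meets the line over $x_j$, because $\Omega$ lies in the slab.

Put $d=d_P(x_j,\pi(\cdot))$ and $\varepsilon=(t_2-t_1+1)/R^2$. The maximum of $h-\varepsilon d^2$ on $E$ is attained at a point $q$ with $d(q)<R$. It is therefore a local maximum on $\Sigma$. The point $q$ is the second highest point of $\Sigma$ on its vertical line, so $\Theta(q)\le0$.

Apply Hessian comparison on $P$, using Calabi's upper support function if $\pi(q)$ is a cut point. Together with the bound on $A$, it gives $|\nabla h|\le C/R$ and $\Delta h\le C/R$ at $q$, with $C$ independent of $R\ge1$. On the other hand, at $q$,
$$\Delta h=\mathcal H(h)(n-|\nabla h|^2)-n\Theta H_1\ge nc\sqrt{1-|\nabla h|^2}.$$
This is impossible for large $R$, which proves Step 1.

Step 1 and Lemma 1(ii) have the following consequence.

$(*)$ *No limit sheet contains a nonempty open set on which $u\ge0$ and $\phi$ is constant.*

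**Step 2: the height estimate.** Chords exist because $\Omega$ lies in the slab. Let $\lambda$ be the critical level. We claim that $\phi_\lambda\le0$ on $\Sigma^+$.

Otherwise, take a sequence maximizing $\phi_\lambda$ on $\Sigma^+$. Since $c(\Phi-\Phi_0)\ge\phi_\lambda$ there, the base point of a limit sheet lies strictly above level $\lambda$. Near that point $u\ge0$, and $\phi_\lambda$ has a local maximum at it. Lemma 1 then contradicts $(*)$.

**Step 3: contact in the limit.** Take chords $(p_j,q_j)$ whose levels tend to $\lambda$. Replace each by the highest chord on its vertical line. Then $p_j$ is the highest point of $\Sigma$ on that line, and one of the following holds:

* $q_j=p_j$ and $\Theta(p_j)=0$;
* $q_j$ is the second highest point, the open segment between $p_j$ and $q_j$ lies in $\Omega$, and $\Theta(q_j)\le0$.

Pass to limit sheets $S$ and $S'$ in the same coordinates, with base points $p$ and $q$. By Step 2, $\phi_\lambda\le0$ on $S^+$, so $u>0$ there. After passing to a further subsequence, there are three cases.

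*Case 1: $p\neq q$.* Then $p\in S^+$ and $q=\iota(p)$. Near $p$, the sheet $S$ is a graph $\tau=\lambda+\alpha$. By (S1), $S'$ does not meet $\{|\tau-\lambda|<\alpha\}$. Since $\Theta(q)\le0$, this is an interior contact. Lemma 4 contradicts $(*)$.

*Case 2: $p=q$ and $d_\Sigma(p_j,q_j)\to0$.* Then $\tau(p)=\lambda$, and the vertical direction is tangent to $S$ at $p$. The inequality in (S3) passes to the limit, so there is a boundary contact. Again Lemma 4 contradicts $(*)$.

*Case 3: $p=q$ and $d_\Sigma(p_j,q_j)\ge\delta>0$.* By embeddedness, sheets of a small fixed size through $p_j$ and $q_j$ are disjoint. Hence $S$ and $S'$ are tangent at $p$, and for large $j$ the two sheets are ordered graphs over a common disc.

The open segment from $p_j$ to $q_j$ lies between these graphs and inside $\Omega$. So both outward normals point away from the region between the graphs. The limit graphs touch at $p$, which gives $A_S+A_{S'}\le0$ there. This contradicts $H_1>0$.

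All three cases are impossible, so $t_1=t_2$. ∎

## 6. The monotonicity hypothesis cannot be dropped

For $\rho'>0$, put
$$\kappa(t)=Q+\frac{Q'}{(n-1)\mathcal H}.$$

**Proposition D.** *Suppose $Q'(t_0)>0$ and $\kappa'(t_0)\ne0$. Then there are an interval $I'\ni t_0$, a constant $K>\sup_{I'}Q$, and a complete fibre $P$ with $\sec_P\ge K$, such that for every $1\le k\le n$ the space $I'\times_\rho P$ contains embedded spheres with constant $H_k$ that are not totally umbilical.*

*Proof.* Let $\kappa_0=\kappa(t_0)$, so that $\kappa_0>Q(t_0)$. Start with the simply connected space form of curvature $\kappa_0$. Multiply its metric by $e^{2\varepsilon\chi}$, where $\chi$ is smooth, compactly supported, and equal to $d(x_0,\cdot)^4$ near a point $x_0$.

For small $\varepsilon>0$ and small $I'$, the resulting fibre $P$ satisfies the required curvature inequality. Its scalar curvature near $x_0$ is
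$$n(n-1)\kappa_0-8(n-1)(n+2)\varepsilon d^2+O(d^4).$$
From $\mathrm{Scal}_M=\rho^{-2}\mathrm{Scal}_P-n(n-1)\mathcal H^2-2n\rho''/\rho$ we get
$$\partial_t\mathrm{Scal}_M(t,x_0)=2n(n-1)\mathcal H\rho^{-2}\big(\kappa(t)-\kappa_0\big). \tag{13}$$
The mixed second derivatives of $\mathrm{Scal}_M$ vanish at $(t_0,x_0)$. Hence this point is a nondegenerate critical point of $\mathrm{Scal}_M$.

By theorems of Ye [Y] for $k=1$ and Mahmoudi [Ma] for general $k$, a punctured neighbourhood of a nondegenerate critical point of the scalar curvature is foliated by small embedded spheres with constant $H_k$. These spheres are not slices. Since $Q<K$, Lemma 2 shows that they are not totally umbilical. ∎

If $Q'>0$ somewhere, Proposition D applies unless $\kappa$ is locally constant on $\{Q'>0\}$. By (13), $\kappa\equiv\kappa_0$ means that the warped product over a fibre of constant curvature $\kappa_0$ has constant scalar curvature. These are the warping functions of Schwarzschild type mentioned in the introduction.
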